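\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\kb}{\overline k}
\newcommand{\rH}{\mathrm H}
\newcommand{\rN}{\mathrm N}
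\newcommand{\rR}{\mathrm R}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cHom}{\mathcal H\mathit{om}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Symmetric powers of conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to\bbP^1$ be a conic bundle with $r$ degenerate fibers and a zero-cycle of odd degree, over a field of characteristic zero. We ask when the symmetric powers of $X$ are rational. We show that $\Sym^nX$ is rational for all large $n$ if and only if the geometric Picard lattice of $X$ is stably permutation, and that it is then stably rational as soon as $2n\geqslant r-3$. The main step is that, for $n\geqslant2$ in this range, every universal torsor with a rational point over the Hilbert scheme $X^{[n]}$ is rational. Thus a question of {\sc Colliot-Th\'el\`ene} and {\sc Sansuc}, whose answer for $X$ itself is negative when $r\geqslant6$, has a positive answer for these Hilbert schemes. As an application, we solve the unirationality and stable rationality problems for the variety of second maximal linear spaces on an even-dimensional intersection of two quadrics.
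\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

The symmetric rational functions of $n$ points of an affine space form a purely transcendental extension of the ground field; see \cite{Ma}. Hence all symmetric powers of a rational variety are rational. Over a field that is not algebraically closed the converse fails, even for curves and surfaces. In this paper we find out how it fails for the largest class of geometrically rational surfaces, the conic bundles.

Throughout, $k$ is a field of characteristic zero. Varieties are geometrically integral. Birational maps, and the properties of being rational, stably rational, and unirational, are understood over $k$. We write $V\sim V'$ if $V$ and $V'$ are birational, and we put $\overline V:=V\times_k\kb$.

\subsection{Two classical examples.}
The first example is a Severi--Brauer variety of dimension $n-1$. {\sc Krashen} and {\sc Saltman} showed in \cite{KrS} that its $n$th symmetric power is rational, and {\sc Koll\'ar} in \cite{Ko} determined the stable birational types of all its symmetric powers. Here the only obstruction is the absence of rational points.

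The second example is the surface
\begin{equation}\label{e.chatelet}
y^2-az^2=Q(x),
\end{equation}
where $Q$ is an irreducible cubic whose discriminant $a$ is not a square. {\sc Beauville}, {\sc Colliot-Th\'el\`ene}, {\sc Sansuc}, and {\sc Swinnerton-Dyer} proved in \cite{BCSS} that it is stably rational but not rational. Its symmetric powers are therefore stably rational as well. Their proof uses universal torsors.

\subsection{Universal torsors and the main problem.}
Let $V$ be a smooth projective geometrically rational variety, and let $S$ be the torus with character lattice $\Pic\overline V$. An $S$-torsor over $V$ is called {\it universal} if its type, a homomorphism $\widehat S\to\Pic\overline V$, is the identity; see \cite[\S2]{CS}. A Galois lattice is called {\it stably permutation} if its direct sum with some permutation lattice is a permutation lattice.

If $V$ is stably rational, then $\Pic\overline V$ is stably permutation. The converse holds whenever some universal torsor over $V$ is stably rational. This is one reason for the interest in the following question of {\sc Colliot-Th\'el\`ene} and {\sc Sansuc}, \cite[2.8]{CS}.

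\begin{question}\label{q.cs}
Is a universal torsor over a geometrically rational surface rational whenever it has a $k$-point?
\end{question}

\begin{defn}
A {\it conic bundle} is a smooth projective surface $X$ with a morphism $\pi\colon X\to\bbP^1$ each of whose geometric fibers is a smooth conic or a pair of distinct lines in a plane. We denote by $r$ the number of degenerate geometric fibers, so that $K_X^2=8-r$.
\end{defn}

For relatively minimal conic bundles with $r=4$, Question~\ref{q.cs} was answered affirmatively by {\sc Colliot-Th\'el\`ene} and {\sc Skorobogatov} in \cite{CSk}. Recently {\sc Tschinkel} and {\sc Zhang} in \cite{TZ} did the same for quartic del Pezzo surfaces, which correspond to $r=5$. On the other hand, {\sc Scavia}, {\sc Tschinkel}, and {\sc Zhang} in \cite[Theorem 1.1]{STZ} have constructed counterexamples for every $r\geqslant6$. So the method of \cite{BCSS} is not available in general beyond $r=5$, although relatively minimal conic bundles with stably permutation Picard lattice exist for arbitrarily large $r$; see Example~\ref{ex.dihedral} and cf.\ \cite{Ya}.

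As for symmetric powers, {\sc Porzio} in \cite{Po} has proved that those of a geometrically rational surface fall into finitely many stable birational classes. This leaves open the question of when these classes are trivial.

\begin{problem}\label{problem}
For which conic bundles $X$ is $\Sym^nX$ rational, or stably rational, for all large $n$?
\end{problem}

There is an obvious necessary condition:
\begin{equation}\label{e.odd}
\text{$X$ has a zero-cycle of odd degree.}
\end{equation}
It holds if $X(k)\neq\varnothing$. It also holds if $r$ is odd, since the singular points of the degenerate fibers form a cycle of degree $r$.

\subsection{Main results.}
Let $X^{[n]}$ be the Hilbert scheme of $n$ points on $X$. It is a smooth projective model of $\Sym^nX$. We leave aside the elementary case $r\leqslant2$.

\begin{thm}\label{thm1}
Let $X$ be a conic bundle with $r\geqslant3$ satisfying \eqref{e.odd}. Let $n\geqslant1$ and $2n\geqslant r-3$, and let $\cT$ be a universal torsor over $X^{[n]}$ with $\cT(k)\neq\varnothing$. If $n\geqslant2$, then $\cT$ is rational. If $n=1$, then $\cT\times\bbA^1$ is rational.
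\end{thm}

For $n=1$ this is a slightly weaker form of the results of \cite{CSk} and \cite{TZ}, with a different proof. By \cite{STZ}, the bound on $n$ cannot be lowered for $r=6$ or $r=7$. Theorem~\ref{thm1} leads to the solution of Problem~\ref{problem}.

\begin{thm}\label{thm2}
Let $X$ be a conic bundle with $r\geqslant3$ satisfying \eqref{e.odd}. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $\Pic\overline X$ is stably permutation;
\item[\rm(b)] $\Sym^nX$ is stably rational for every $n\geqslant1$ with $2n\geqslant r-3$;
\item[\rm(c)] $\Sym^nX$ is rational for all sufficiently large $n$;
\item[\rm(d)] $\Sym^nX$ is stably rational for some $n\geqslant1$.
\end{enumerate}
\end{thm}

With no assumption on the Picard lattice, we obtain a description of $R$-equivalence.

\begin{cor}\label{cor.R}
Let $X$ and $n$ be as in Theorem~{\rm\ref{thm1}}. Then $X^{[n]}$ is unirational, and evaluation of a universal torsor embeds $X^{[n]}(k)/R$ in $\rH^1(k,S)$. If $k$ is finitely generated over $\bbQ$, then $X^{[n]}(k)/R$ is finite.
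\end{cor}

For instance, \cite[Theorem 1.2]{STZ} gives a conic bundle over $\bbQ(s,t)$ with $r=8$ and infinitely many $R$-equivalence classes. Its Hilbert schemes $X^{[n]}$ with $n\geqslant3$ have only finitely many.

\begin{example}\label{ex.dihedral}
Let $Q$ be an irreducible polynomial of odd degree $p\geqslant3$ whose Galois group $G$ is dihedral of order $2p$. Let $k(\sqrt a)$ be the quadratic subfield of its splitting field. Then \eqref{e.chatelet} defines a conic bundle $X$ with $r=p+1$, and the singular point of the fiber at infinity is a $k$-point. As in the case $p=3$ considered in \cite{BCSS}, the lattice $\Pic\overline X$ is stably permutation. Here is the argument.

Let $C\subset G$ be the cyclic subgroup of order $p$, and let $H$ be the stabilizer of a root $\rho$ of $Q$. The surface $X$ is rational over $k(\sqrt a)$. It is also rational over $k(\rho)$, because $Q(x)/(x-\rho)$ is a norm from $k(\rho,\sqrt a)[x]$. Hence
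\begin{equation}\label{e.h1}
\rH^1(C,\Pic\overline X)=\rH^1(H,\Pic\overline X)=0.
\end{equation}
The open subset $Q(x)\neq0$ of \eqref{e.chatelet} has trivial geometric Picard group. So there is an exact sequence
\[
0\longrightarrow I\longrightarrow\Pi\longrightarrow\Pic\overline X\longrightarrow0,
\]
where $\Pi$ is the permutation lattice of boundary divisors and $I$ is the lattice of units modulo constants. The lattice $I$ is generated by the linear factors of $Q$ and by $y\pm z\sqrt a$, with one relation. Since $p$ is odd, this relation splits off, and $I\oplus\bbZ\simeq\bbZ[G/H]\oplus\bbZ[G/C]$. As $\Pic\overline X$ is self-dual, \eqref{e.h1} and Shapiro's Lemma show that the sequence splits. This proves the claim.

By Theorem~\ref{thm2}, $\Sym^nX$ is stably rational for $n\geqslant(p-1)/2$ and rational for all large $n$. \quad$\square$
\end{example}

\begin{remark}
We do not know whether the surface in Example~\ref{ex.dihedral} is itself stably rational for $p\geqslant5$. Our method also does not apply to del Pezzo surfaces of Picard rank one and degree at most $3$.
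\end{remark}

\subsection{Application to intersections of two quadrics.}
Let $Y\subset\bbP^{2g}$, $g\geqslant2$, be a smooth complete intersection of two quadrics. The maximal linear spaces on $\overline Y$ have dimension $g-1$ and are finite in number. The variety $\Phi$ of $(g-2)$-planes on $Y$ is a smooth geometrically rational Fano variety of dimension $2g-2$. For $g=2$ it is the quartic del Pezzo surface $Y$ itself.

The rationality properties of $\Phi$ over non-closed fields have been studied by {\sc Ji} and {\sc Suzuki} in \cite{JS}. They proved that $\Phi$ is rational if $Y$ contains a $(g-1)$-plane defined over $k$, and they gave a rationality criterion for $k=\mathbb R$. They also showed that a $k$-point makes $\Phi$ unirational if $g=3$ or $k=\mathbb R$, and they pointed out the difficulty in extending this to larger $g$ over other fields. We obtain the answer for all $g$ and $k$.

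\begin{thm}\label{thm3}
\begin{enumerate}
\item[\rm(a)] Every universal torsor over $\Phi$ with a $k$-point is stably rational.
\item[\rm(b)] $\Phi$ is unirational if and only if $\Phi(k)\neq\varnothing$.
\item[\rm(c)] $\Phi$ is stably rational if and only if $\Phi(k)\neq\varnothing$ and $\Pic\overline\Phi$ is stably permutation.
\item[\rm(d)] If $k$ is finitely generated over $\bbQ$, then $\Phi(k)/R$ is finite.
\end{enumerate}
\end{thm}

For $g=2$, part (c) is the criterion of {\sc Tschinkel} and {\sc Zhang}, \cite{TZ}.

\subsection{The method.}
We regard a general point of $X^{[n]}$ as a Hecke modification of a module over the Clifford order of $X$. In Section~\ref{s.reduction} this exhibits a universal torsor as a vector bundle, up to birational equivalence, over a moduli space $U$ of modules with fixed determinant. In Section~\ref{s.rational} we prove that $U\times\bbA^3$ is rational, by comparing the modifications of one module along a common divisor of degree $r-1$. This last construction is the new ingredient.

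The others have a history. Orders were applied to zero-cycles on conic bundles by {\sc Salberger}, \cite{Sa}. A bound close to $r/2$ appears in the effectivity theorem of {\sc Colliot-Th\'el\`ene} and {\sc Coray}, \cite{CC}. Comparing moduli spaces of bundles through spaces of homomorphisms is the technique of {\sc King} and {\sc Schofield}, \cite{KiS}. Over $\kb$ our modules are quasi-parabolic bundles, and {\sc Casagrande} in \cite{Ca} identified $\overline\Phi$ with a moduli space of such bundles.

\section{\bf Preliminaries}

From now on $X$ is a conic bundle with $r\geqslant3$ satisfying \eqref{e.odd}. Choose a coordinate $x$ on $\bbP^1$ such that the fiber at infinity is smooth. Let $\Delta\subset\bbA^1$ be the degeneration locus, given by a monic separable polynomial $P$ of degree $r$. Put
\[
A:=k[x]/(P),\qquad \theta:=x\bmod P.
\]
Let $B$ be the quadratic \'etale $A$-algebra whose spectrum parametrizes the components of the degenerate fibers, and let $\rN\colon B\to A$ be the norm.

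\subsection{Passing to Laurent series.}
A field is called {\it large} if the rational points of every smooth variety over it are either absent or Zariski dense. The field $k((t))$ is large, by the implicit function theorem.

We use the specialization theorem of {\sc Kontsevich} and {\sc Tschinkel}, \cite[Theorem 1]{KT}. It says that if two smooth proper families over a smooth connected curve in characteristic zero have birational generic fibers, then their fibers over each closed point are birational over its residue field.

\begin{lem}\label{l.special}
Two $k$-varieties that are birational over $k((t))$ are birational over $k$.
\end{lem}

\begin{proof}
We may assume that the varieties are smooth and projective. The birational map is defined over a subfield $k(T)\subset k((t))$, where $T$ is a smooth projective variety, and we may assume that $\dim T>0$. The $k((t))$-point of $T$ given by this inclusion specializes to a $k$-point. Choose a smooth curve through this point meeting the open subset of $T$ over which the map remains birational. Now apply the specialization theorem to the two constant families over this curve.
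\end{proof}

\subsection{Generalities on universal torsors.}
The following facts are standard; see \cite[\S2, especially 2.7--2.9 and 2.A]{CS} and \cite{BCSS}.

\begin{lem}\label{l.torsors}
Let $V$ be a smooth projective geometrically rational variety.
\begin{enumerate}
\item[\rm(a)] Every $k$-point of $V$ lifts to a $k$-point of some universal torsor.
\item[\rm(b)] If $V$ is stably rational, then $\Pic\overline V$ is stably permutation. If $\Pic\overline V$ is stably permutation, then every universal torsor over $V$ is stably birational to $V$.
\item[\rm(c)] If $V(k)\neq\varnothing$ and $V'\sim V$ is smooth and projective, then every universal torsor over $V$ is stably birational to one over $V'$.
\item[\rm(d)] Suppose that $V(k)\neq\varnothing$ and that all universal torsors over $V$ with a $k$-point are stably rational. Then $V$ is unirational, and evaluation of a universal torsor embeds $V(k)/R$ in $\rH^1(k,S)$. The image is finite if $k$ is finitely generated over $\bbQ$.
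\end{enumerate}
\end{lem}

\subsection{Equations of the torsors.}
For a divisor $C$ on $\overline X$, let $C^{(n)}$ be the induced divisor on $\overline X{}^{[n]}$. If $C$ is a curve, it consists of the subschemes meeting $C$. By the theorem of {\sc Fogarty}, \cite{Fo}, the map $C\mapsto C^{(n)}$ gives a decomposition of Galois lattices
\begin{equation}\label{e.fogarty}
\Pic\overline X{}^{[n]}=\Pic\overline X\oplus\bbZ\qquad\text{for }n\geqslant2.
\end{equation}
Define the torus $S_0$ by the exact sequence
\begin{equation}\label{e.S0}
1\longrightarrow S_0\longrightarrow\Gm\times\rR_{B/k}\Gm\longrightarrow\rR_{A/k}\Gm\longrightarrow1,
\end{equation}
where the map on the right is $(\lambda,u)\mapsto\lambda^{-1}\rN(u)$.

\begin{defn}
For $c\in A^*$, let $W_{n,c}$ be the variety of triples $(g,z,u)$ such that $g$ is a separable polynomial of degree $n$, prime to $P$ and not necessarily monic, $z$ is a section of $\pi$ over the zero scheme of $g$, and $u\in B$ satisfies
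\begin{equation}\label{e.norm}
\rN(u)=c\,g(\theta).
\end{equation}
\end{defn}

For $n=1$ the next lemma is contained in \cite[2.6]{CS}.

\begin{lem}\label{l.equations}
Every universal torsor $\cT$ over $X^{[n]}$ is birational to $W_{n,c}\times\bbA^e$ for some $c\in A^*$. Here $e=1$ if $n=1$, and $e=2$ if $n\geqslant2$.
\end{lem}

\begin{proof}
Put $V:=X^{[n]}$. Let $L\subset\Pic\overline X$ be the sublattice generated by the components of fibers. It is generated by the class $f$ of a fiber and by the components $C_i,C_i'$ of the degenerate fibers, with the relations $C_i+C_i'=f$. Thus $L=\widehat{S_0}$. Intersection with $f$ identifies $(\Pic\overline X)/L$ with $\bbZ$. By \eqref{e.fogarty}, the kernel of $S\to S_0$ is therefore $\Gm^e$. Hence $\cT\sim\cT_0\times\bbA^e$, where $\cT_0:=\cT/\Gm^e$ is an $S_0$-torsor whose type is the inclusion $L\hookrightarrow\Pic\overline V$.

By \eqref{e.S0}, an $S_0$-torsor over $V$ consists of a line bundle on $V$, a line bundle on $V_B$, and an isomorphism on $V_A$ between the pull-back of the first and the norm of the second. The two line bundles are determined by the type. For $\cT_0$ they are $\cO(f_\infty^{(n)})$ and $\cO(C^{(n)})$, where $f_\infty$ is the fiber at infinity and $C\subset X_B$ is the tautological component.

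For $z\in V$ put $g_z(x):=\prod_{y\in z}(x-\pi(y))$. The divisor of the function $g_z(\theta)$ on $V_A$ is $\rN(C^{(n)})-f_\infty^{(n)}$. Since $V$ is projective, the isomorphism in question is given by $c\,g_z(\theta)$ for some $c\in A^*$. So, over a dense open subset of $V$, the torsor $\cT_0$ has the equation $\rN(u)=c\lambda g_z(\theta)$. It remains to put $g:=\lambda g_z$.
\end{proof}

\section{\bf Modules over the Clifford order}

\subsection{The order.}
Let $\cA$ be the even Clifford algebra of $X\to\bbP^1$; see, e.g., \cite[\S1]{ABB}. It is a sheaf of quaternion orders on $\bbP^1$. Outside $\Delta$ it is an Azumaya algebra whose Severi--Brauer scheme is $X$.

Near a point of $\Delta$, the surface $X$ has an equation $y_0^2=ay_1^2+by_2^2$, where $a$ is a unit and $b$ is a uniformizer. There $\cA$ is generated by anticommuting elements $i,j$ with $i^2=a$ and $j^2=b$. Reduction modulo $j$ gives a surjection $\cA\to B$, $\xi\mapsto\overline\xi$, onto $B$ regarded as a sheaf supported on $\Delta$, and
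\begin{equation}\label{e.compat}
\rN(\overline\xi)=\Nrd(\xi)|_\Delta.
\end{equation}

\subsection{Modules and their determinants.}
By a {\it module} we mean a locally free right $\cA$-module of rank one. Families of modules are defined in the same way. The reduced norm attaches to a module $E$ a line bundle $\Nrd E$ on $\bbP^1$, and we put $\deg E:=\deg\Nrd E$. Note that $\deg E(1)=\deg E+2$. Let $\overline E:=E\otimes_{\cA}B$.

\begin{defn}
A {\it determinant} of degree $d$ is a triple $\Lambda=(\cL,M,\iota)$, where $\cL$ is a line bundle of degree $d$ on $\bbP^1$, $M$ is an invertible $B$-module, and $\iota\colon\rN(M)\to\cL|_\Delta$ is an isomorphism. For a module $E$ we put $\det E:=(\Nrd E,\overline E,\iota)$, with $\iota$ given by \eqref{e.compat}.
\end{defn}

The automorphism group of a determinant is $S_0$. A homomorphism of modules $\varphi\colon E\to F$ induces maps
\[
g_\varphi\colon\Nrd E\to\Nrd F,\qquad u_\varphi\colon\overline E\to\overline F,
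\]
such that
\begin{equation}\label{e.gu}
\rN(u_\varphi)=g_\varphi|_\Delta.
\end{equation}
The map $g_\varphi$ is quadratic in $\varphi$, while $u_\varphi$ is {\it linear} in $\varphi$.

Over $\kb$ these notions become familiar. Let $\theta_1,\dots,\theta_r$ be the roots of $P$. A {\it quasi-parabolic bundle} is a vector bundle of rank $2$ on $\bbP^1_{\kb}$ with a line in its fiber at each $\theta_i$. Homomorphisms are required to map each line into the corresponding line. By Tsen's theorem and the local description above, $\cA_{\kb}$ is the endomorphism sheaf of a quasi-parabolic bundle $V_0$. The functor $\cHom(V_0,-)$ identifies quasi-parabolic bundles with modules, shifting degrees by a constant. Under it, $g_\varphi$ is the usual determinant of $\varphi$, and $u_\varphi$ is the collection of the $2r$ maps induced on the lines and on the quotients by the lines. Each line imposes one condition on a homomorphism, so
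\begin{equation}\label{e.chi}
\chi\bigl(\cHom(E,F)\bigr)=2(\deg F-\deg E)+4-r.
\end{equation}

Let $\cM^d$ be the algebraic stack of modules of degree $d$. Over $\kb$ it is a $(\bbP^1)^r$-bundle over the stack of rank $2$ bundles of a fixed degree on $\bbP^1$. Hence it is smooth and geometrically irreducible. For a determinant $\Lambda$ of degree $d$ defined over $k$, let $\cU_\Lambda$ be the stack of modules $E$ equipped with an isomorphism $\det E\simeq\Lambda$. It is an $S_0$-torsor over $\cM^d$, so it too is smooth and geometrically irreducible.

\subsection{Hecke modifications.}

\begin{defn}
A homomorphism $\varphi\colon E\to F$ is {\it admissible} if the zero scheme of $g_\varphi$ is \'etale and lies in $\bbA^1\setminus\Delta$. The length $\deg F-\deg E$ of this scheme is the {\it degree} of $\varphi$.
\end{defn}

Admissibility is an open condition. If $\cHom(E,F)$ is globally generated, then a general $\varphi$ is admissible. Indeed, over $\bbA^1\setminus\Delta$ the singular homomorphisms form a family of quadric cones, which is smooth away from the zero section. By Bertini's theorem, a general section avoids the zero section and meets this family transversally. It is also invertible over the finite set $\Delta\cup\{\infty\}$.

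For a module $F$, let $X_F\to\bbA^1\setminus\Delta$ be the smooth family of conics parametrizing the two-dimensional quotient modules of the fibers of $F$. Its generic fiber is isomorphic to that of $\pi$. Let $Y_n(F)$ be the variety of pairs $(D,z)$, where $D\subset\bbA^1\setminus\Delta$ is \'etale of length $n$ and $z$ is a section of $X_F$ over $D$. Then
\[
Y_n(F)\sim X^{[n]}.
\]

\begin{lem}\label{l.hecke}
Let $F$ be a module defined over $k$, and let $n\geqslant1$.
\begin{enumerate}
\item[\rm(a)] The stack of pairs $(E,\varphi)$, where $\varphi\colon E\to F$ is admissible of degree $n$, is isomorphic to $Y_n(F)$.
\item[\rm(b)] For every $c\in A^*$ there is a determinant $\Lambda$ of degree $\deg F-n$ such that the pairs $(E,\varphi)$, with $E\in\cU_\Lambda$ and $\varphi\colon E\to F$ admissible, form a variety birational to $W_{n,c}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $D$ be the zero scheme of $g_\varphi$. As $D$ is \'etale, the cokernel of $\varphi$ is a quotient module of $F|_D$ of rank $2$ over $\cO_D$. Thus it is a section $z$ of $X_F$ over $D$. Conversely, the kernel of the map from $F$ to such a quotient is a module, and its inclusion in $F$ is admissible. These constructions are mutually inverse, also in families.

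(b) Take any $\Lambda=(\cL,M,\iota)$ of the required degree, and choose isomorphisms $\cHom(\cL,\Nrd F)\simeq\cO(n)$ and $\Hom_B(M,\overline F)\simeq B$. For $E\in\cU_\Lambda$, the map $g_\varphi$ becomes a polynomial of degree at most $n$, and $u_\varphi$ becomes an element of $B$. Relation \eqref{e.gu} takes the form \eqref{e.norm}, with a constant in $A^*$ that does not depend on $(E,\varphi)$. Multiplying $\iota$ by an element of $A^*$, we can make this constant equal to $c$.

Let $\varphi\colon E\to F$ be admissible with zero scheme $D$. It identifies $\Nrd E$ with $(\Nrd F)(-D)$ and $\overline E$ with $\overline F$. Therefore an isomorphism $\det E\simeq\Lambda$ amounts to a pair $(g,u)$ satisfying \eqref{e.norm}, where $g$ has zero scheme $D$. Together with (a), this describes our stack by the same data as $W_{n,c}$, with $X_F$ in place of $X$. Since $X_F$ and $X$ are isomorphic over a dense open subset of $\bbP^1$, the claim follows.
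\end{proof}

The next lemma is the only place where \eqref{e.odd} is used.

\begin{lem}\label{l.dense}
If $k$ is large, then $\cM^d(k)$ is dense in $\cM^d$ for every $d$.
\end{lem}

\begin{proof}
Let $\Omega\subset\cM^d$ be a non-empty open substack and let $E\in\Omega(\kb)$. For large $m$ there is an admissible homomorphism $E\to\cA(m)$, of degree $n=2m-d$. By Lemma~\ref{l.hecke}(a), a non-empty open subset of $Y_n(\cA(m))$ maps to $\Omega$. Here $Y_n(\cA(m))$ is open in $X^{[n]}$.

The surface $X$ has a closed point of degree at most $2$ and, by \eqref{e.odd}, a closed point of odd degree. Subschemes supported at these points show that $X^{[n]}(k)\neq\varnothing$ for all large $n$. As $k$ is large, $X^{[n]}(k)$ is then dense. So $\Omega$ has a $k$-point.
\end{proof}

\section{\bf Reduction to a moduli space}\label{s.reduction}

\subsection{The first vanishing lemma.}
A module is called {\it simple} if its only endomorphisms are scalars.

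\begin{lem}\label{l.van1}
Let $d\in\bbZ$.
\begin{enumerate}
\item[\rm(a)] Let $n\geqslant1$ and $2n\geqslant r-3$. For every $F$ in a non-empty open substack of $\cM^d$ there is, over an algebraic closure, an admissible homomorphism $E\to F$ of degree $n$ with $\rH^1(\cHom(E,F))=0$.
\item[\rm(b)] Simple modules form a non-empty open substack of $\cM^d$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The varieties $Y_n(F)$ form a smooth family over $\cM^d$, and the vanishing of $\rH^1$ is an open condition on its total space. So it suffices to give one example over $\kb$. After twisting by a line bundle, we may look for $F$ with underlying bundle $\cO\oplus\cO(\varepsilon)$, where $\varepsilon\in\{0,1\}$ is determined by $d$. Let $e_1,e_2$ be the standard basis of this bundle over $\bbA^1$.

Since $r\leqslant2n+3$, there is a partition $\{1,\dots,r\}=I_1\sqcup I_2\sqcup I_3$ with
\[
|I_1|\leqslant n+1+\varepsilon,\qquad |I_2|\leqslant1-\varepsilon,\qquad |I_3|\leqslant n+1.
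\]
Let the line at $\theta_i$ be spanned by $e_1$, $e_2$, or $e_1+e_2$ according as $i$ lies in $I_1$, $I_2$, or $I_3$. Choose a separable polynomial $g$ of degree $n$, prime to $P$, with zero scheme $D$. Let $E:=\cO(-D)\oplus\cO(\varepsilon)\subset F$, with the same lines. This inclusion is admissible.

The sheaf of homomorphisms of the underlying bundles is
\[
\cO(n)\oplus\cO(n+\varepsilon)\oplus\cO(-\varepsilon)\oplus\cO,
\]
which has no $\rH^1$. Its global sections are the matrices
\[
\begin{pmatrix}p/g&b\\ q/g&b'\end{pmatrix},\qquad
\deg p\leqslant n,\quad\deg q\leqslant n+\varepsilon,\quad\deg b\leqslant-\varepsilon,\quad\deg b'\leqslant0.
\]
Such a matrix preserves the lines if and only if the following $r$ linear forms vanish:
\[
q(\theta_i)\ \ (i\in I_1),\qquad b\ \ (i\in I_2),\qquad
\frac{p(\theta_i)-q(\theta_i)}{g(\theta_i)}+b-b'\ \ (i\in I_3).
\]
Choosing $q$, $b$, and $p$ in this order, we can give these forms arbitrary values. Hence $\rH^1(\cHom(E,F))=0$.

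(b) Openness follows from semicontinuity. Apply the above computation with $n=0$, $g=1$, and only three of the points $\theta_i$. It shows that three suitable lines impose independent conditions on the four-dimensional space of endomorphisms of $\cO\oplus\cO(\varepsilon)$. So only the scalars remain, whatever the other lines are.
\end{proof}

A scalar $\lambda$ acts on $\overline E$ as multiplication by $\lambda$. Hence an object of $\cU_\Lambda$ whose underlying module is simple has no non-trivial automorphisms. By Lemma~\ref{l.van1}(b), a dense open substack of $\cU_\Lambda$ is therefore an algebraic space, and a smaller one is a variety. We denote such a variety by $U_\Lambda$.

\subsection{The reduction.}

\begin{prop}\label{p.reduction}
Assume that $k$ is large. Let $n\geqslant1$ and $2n\geqslant r-3$.
\begin{enumerate}
\item[\rm(a)] For every $c\in A^*$ there is a determinant $\Lambda$ with $W_{n,c}\sim U_\Lambda\times\bbA^{2n+4-r}$.
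\item[\rm(b)] $X^{[n]}(k)\neq\varnothing$.
\item[\rm(c)] $X^{[n+2]}\sim X^{[n]}\times\bbA^4$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{l.dense}, we can choose $F\in\cM^n(k)$ in the open substack given by Lemma~\ref{l.van1}(a). Let $\cM'\subset\cM^0$ be the open substack on which $\rH^1(\cHom(E,F))=0$. By \eqref{e.chi}, the spaces $\Hom(E,F)$ form a vector bundle $H$ of rank $2n+4-r$ over $\cM'$. By the choice of $F$, the admissible homomorphisms form a non-empty open substack of the total space of $H$. By Lemma~\ref{l.hecke}(a), it is also an open subset of $Y_n(F)$.

(a) Take $\Lambda$ as in Lemma~\ref{l.hecke}(b). Then $W_{n,c}$ is birational to the total space of the pull-back of $H$ to a dense open subset of $U_\Lambda$. A vector bundle over a variety is generically trivial, whence the claim.

(b) The modules in $\cM'$ that have an admissible homomorphism to $F$ form a non-empty open substack. By Lemma~\ref{l.dense}, it contains a $k$-point $E$. A general element of the $k$-vector space $\Hom(E,F)$ gives a $k$-point of $Y_n(F)$. As $k$ is large, the $k$-points of $Y_n(F)$ are dense, and so $X^{[n]}(k)\neq\varnothing$.

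(c) For $E\in\cM'$, the bundle $\cHom(E,F(1))$ is globally generated and has no $\rH^1$. So the spaces $\Hom(E,F(1))$ form a vector bundle $H'$ over $\cM'$ whose general element is admissible. Its total space is therefore birational to $Y_{n+2}(F(1))$. A non-zero section of $\cO(1)$ embeds $H$ in $H'$ as a subbundle of corank $4$.

By Lemma~\ref{l.van1}(b), we may shrink $\cM'$ so that it is a $\Gm$-gerbe over an affine variety. Every exact sequence of vector bundles on such a gerbe splits. A splitting makes the total space of $H'$ a vector bundle of rank $4$ over the total space of $H$. Restricting it to a dense open subset of $Y_n(F)$, we obtain (c).
\end{proof}

\section{\bf Rationality of the moduli space}\label{s.rational}

In this section we prove the following.

\begin{prop}\label{p.rational}
Assume that $k$ is large and that $U_\Lambda(k)\neq\varnothing$. Then $U_\Lambda\times\bbA^3$ is rational.
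\end{prop}

We shall use homomorphisms of degree $r-1$. This degree is small enough for $u_\varphi$ to determine $g_\varphi$, by \eqref{e.gu}. It is also large enough for the number $r+2$ given by \eqref{e.chi} to exceed half the dimension of $B$.

\subsection{Modifications along a common divisor.}
Let $E_1$ and $F$ be modules with $\deg F-\deg E_1=r-1$. Denote by $Z(E_1,F)$ the scheme of pairs $(\varphi_1,z)$, where $\varphi_1\colon E_1\to F$ is admissible and $z$ is a section of $X_F$ over the zero scheme $D$ of $g_{\varphi_1}$.

By Lemma~\ref{l.hecke}(a), the pair $(D,z)$ determines a second admissible homomorphism $\varphi\colon E\to F$. Both $\varphi$ and $\varphi_1$ identify the determinant of their source with the triple obtained from $\det F$ by replacing $\Nrd F$ with $(\Nrd F)(-D)$. So there is a unique isomorphism $\det E\simeq\det E_1$ under which
\begin{equation}\label{e.equal}
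g_\varphi=g_{\varphi_1},\qquad u_\varphi=u_{\varphi_1}.
\end{equation}

For any module $E$ equipped with an isomorphism $\det E\simeq\det E_1$, define a vector bundle $\cK_E$ on $\bbP^1$ by the exact sequence
\[
0\longrightarrow\cK_E\longrightarrow\cHom(E,F)\oplus\cHom(E_1,F)\longrightarrow\Hom_B(\overline E_1,\overline F)\longrightarrow0,
\]
where the map on the right is $(\psi,\psi_1)\mapsto u_\psi-u_{\psi_1}$. By \eqref{e.chi},
\begin{equation}\label{e.chiK}
\chi(\cK_E)=2(r+2)-2r=4.
\end{equation}

\subsection{The second vanishing lemma.}

\begin{lem}\label{l.van2}
Let $d\in\bbZ$. For every $(E_1,F)$ in a non-empty open substack of $\cM^d\times\cM^{d+r-1}$, the scheme $Z(E_1,F)$ has a geometric point at which $\rH^1(\cK_E)=0$.
\end{lem}

\begin{proof}
The schemes $Z(E_1,F)$ form a smooth family over the open substack on which $\rH^1(\cHom(E_1,F))=0$. The vanishing of $\rH^1(\cK_E)$ is an open condition on the total space. So it suffices to give one example over $\kb$ in which both groups vanish. As before, we may take $F$ with underlying bundle $\cO\oplus\cO(\varepsilon)$, where $\varepsilon\in\{0,1\}$.

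Put $m_1:=\lfloor(r-1)/2\rfloor$ and $m_2:=r-1-m_1\geqslant m_1$. Since $r\leqslant2m_1+2$, there is a partition $\{1,\dots,r\}=I_1\sqcup I_2$ with
\[
|I_1|\leqslant m_1+1+\varepsilon,\qquad|I_2|\leqslant m_1+1-\varepsilon.
\]
Let the line at $\theta_i$ be spanned by $e_j$ for $i\in I_j$. Choose polynomials $g_1,g_2$ of degrees $m_1,m_2$ such that $g_1g_2P$ is separable, and let $D_1,D_2$ be their zero schemes. Put
\[
E:=\cO(-D_1)\oplus\cO(\varepsilon)(-D_2),\qquad
E_1:=\cO(-D_2)\oplus\cO(\varepsilon)(-D_1),
\]
with the lines induced from $F$. The inclusions of $E$ and $E_1$ in $F$ are admissible and have the same zero scheme $D_1+D_2$. So they define a point of $Z(E_1,F)$.

Write local sections of $\cHom(E,F)$ and $\cHom(E_1,F)$ as matrices in the basis $e_1,e_2$. The lower left entry must vanish at $\theta_i$ for $i\in I_1$, and the upper right entry must vanish at $\theta_i$ for $i\in I_2$. The off-diagonal entries thus contribute four line bundles, of degrees
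\[
m_j+\varepsilon-|I_1|\quad\text{and}\quad m_j-\varepsilon-|I_2|,\qquad j=1,2.
\]
All these degrees are at least $-1$. The diagonal entries are arbitrary sections of $\cO(D_1)$ and $\cO(D_2)$. In particular, $\rH^1(\cHom(E_1,F))=0$.

A pair of matrices lies in $\cK_E$ if and only if their diagonal entries agree on $\Delta$. Hence $\cK_E$ is the direct sum of the four line bundles above and two copies of the kernel of the difference map
\[
\cO(D_1)\oplus\cO(D_2)\longrightarrow\cO_\Delta.
\]
On global sections this map is
\[
\Bigl(\frac{p}{g_1},\frac{q}{g_2}\Bigr)\longmapsto\frac{pg_2-qg_1}{g_1g_2}\Big|_\Delta,\qquad\deg p\leqslant m_1,\quad\deg q\leqslant m_2.
\]
As $g_1$ and $g_2$ are coprime, $pg_2-qg_1$ runs through all polynomials of degree at most $m_1+m_2=r-1$. So the map is surjective on global sections, and its kernel has no $\rH^1$. Therefore $\rH^1(\cK_E)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.rational}.}
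Let $d$ be the degree of $\Lambda$. The $k$-points are dense in $U_\Lambda$ because $k$ is large, and they are dense in $\cM^{d+r-1}$ by Lemma~\ref{l.dense}. So we can choose $E_1\in U_\Lambda(k)$ and $F\in\cM^{d+r-1}(k)$ for which the conclusion of Lemma~\ref{l.van2} holds. Put $Z:=Z(E_1,F)$. The group $\Gm$ acts freely on $Z$ by scaling $\varphi_1$. We describe $Z/\Gm$ in two ways.

\smallskip

{\it Step $1$. The variety $Z/\Gm$ is rational.}
The projection
\[
Z/\Gm\longrightarrow\bbP\bigl(\Hom(E_1,F)\bigr)
\]
is smooth. Its image is the non-empty open set of admissible homomorphisms, and its geometric fibers are products of $r-1$ conics. In particular, $Z/\Gm$ is a variety.

Let $\varphi_1$ represent the generic point of the projective space, let $K$ be the residue field of that point, and let $D$ be the zero scheme of $g_{\varphi_1}$. The generic fiber of the projection is the Weil restriction $\rR_{D/K}(X_F|_D)$. The conic $X_F|_D$ has a section over $D$, namely the cokernel of $\varphi_1$. So it is isomorphic to $\bbP^1_D$. The generic fiber is thus $\rR_{D/K}\bbP^1$, which is $K$-rational.

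\smallskip

{\it Step $2$. We have $Z/\Gm\sim U_\Lambda\times\bbP^3$.}
By Lemma~\ref{l.hecke}(a), $Z$ is the stack of triples $(E,\varphi,\varphi_1)$, where $E\in\cU_\Lambda$, the homomorphisms $\varphi\colon E\to F$ and $\varphi_1\colon E_1\to F$ satisfy \eqref{e.equal}, and $\varphi_1$ is admissible. In these terms $\Gm$ scales $\varphi$ and $\varphi_1$ simultaneously.

The first equation in \eqref{e.equal} follows from the second. Indeed, if $u_\varphi=u_{\varphi_1}$, then $g_\varphi-g_{\varphi_1}$ vanishes on $\Delta$ by \eqref{e.gu}. It is a section of a line bundle of degree $r-1$, and $\Delta$ has length $r$, so it is zero. The same argument works in families. Thus \eqref{e.equal} is equivalent to the linear condition
\[
(\varphi,\varphi_1)\in\rH^0(\cK_E).
\]

Let $\cU'\subset\cU_\Lambda$ be the open substack on which $\rH^1(\cK_E)=0$. By \eqref{e.chiK}, the spaces $\rH^0(\cK_E)$ form a vector bundle of rank $4$ over $\cU'$. The inverse image of $\cU'$ in $Z$ is open in the total space of this bundle, and it is non-empty by Lemma~\ref{l.van2}. Since $Z$ and $\cU_\Lambda$ are irreducible, $Z/\Gm$ is birational to the projectivization of this bundle over $\cU'\cap U_\Lambda$. This completes Step~2.

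\smallskip

The two steps together show that $U_\Lambda\times\bbP^3$ is rational. \quad$\square$

\section{\bf Proofs of the main results}

Put $K:=k((t))$. This field is large, and $X_K$ satisfies \eqref{e.odd}.

\subsection{Proof of Theorem~\ref{thm1}.}\label{ss.thm1}
We shall use only the assumption that $\cT(K)\neq\varnothing$. By Lemma~\ref{l.special}, it suffices to prove the conclusion over $K$. So we may assume that $k$ is large and that $\cT(k)\neq\varnothing$.

By Lemma~\ref{l.equations} and Proposition~\ref{p.reduction}(a), there is a determinant $\Lambda$ such that
\[
\cT\sim U_\Lambda\times\bbA^{2n+4-r+e}.
\]
Since $\cT(k)$ is dense, $U_\Lambda(k)\neq\varnothing$. Hence $U_\Lambda\times\bbA^3$ is rational by Proposition~\ref{p.rational}. Finally, $2n+4-r\geqslant1$. So the exponent $2n+4-r+e$ is at least $3$ if $n\geqslant2$, and at least $2$ if $n=1$. \quad$\square$

\subsection{Proofs of Theorem~\ref{thm2} and Corollary~\ref{cor.R}.}
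Let $n\geqslant1$ and $2n\geqslant r-3$. By Proposition~\ref{p.reduction}(b), the projective variety $X^{[n]}$ has a $K$-point, and hence a $k$-point. Corollary~\ref{cor.R} now follows from Theorem~\ref{thm1} and Lemma~\ref{l.torsors}(d). We turn to Theorem~\ref{thm2}.

\smallskip

{\it Implication} (a)$\Rightarrow$(b): By Lemma~\ref{l.torsors}(a), some universal torsor over $X^{[n]}$ has a $k$-point. It is stably rational by Theorem~\ref{thm1}. It is stably birational to $X^{[n]}$ by \eqref{e.fogarty} and Lemma~\ref{l.torsors}(b).

\smallskip

{\it Implication} (b)$\Rightarrow$(c): By Proposition~\ref{p.reduction}(c) and Lemma~\ref{l.special},
\[
X^{[n+2j]}\sim X^{[n]}\times\bbA^{4j}\qquad\text{for all }j\geqslant0.
\]
The right-hand side is rational for large $j$. Apply this to two consecutive values of $n$.

\smallskip

{\it Implication} (c)$\Rightarrow$(d): This is clear.

\smallskip

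{\it Implication} (d)$\Rightarrow$(a): This follows from Lemma~\ref{l.torsors}(b) and \eqref{e.fogarty}. \quad$\square$

\subsection{Proof of Theorem~\ref{thm3}.}
If $\Phi(k)=\varnothing$, then $\Phi$ is not unirational, and there is nothing more to prove. So let $\ell\in\Phi(k)$. The hyperbolic reduction along $\ell$ of the pencil of quadrics containing $Y$ is a conic bundle $X\to\bbP^1$ with the same degeneration divisor as the pencil; see \cite[2.2]{JS}. Thus $r=2g+1$ is odd, and \eqref{e.odd} holds. By \cite[Theorem 1.3]{JS},
\[
\Phi\sim\Sym^{g-1}X.
\]
For $n=g-1$ we have exactly $2n=r-3$.

Let $\cT$ be a universal torsor over $\Phi$ with a $k$-point. By Lemma~\ref{l.torsors}(c), it is stably birational to a universal torsor $\cT'$ over $X^{[g-1]}$. Since $\cT(K)$ is dense, $\cT'(K)\neq\varnothing$. By Subsection~\ref{ss.thm1}, $\cT'$ is stably rational. This proves (a). Parts (b) and (d) follow from (a) and Lemma~\ref{l.torsors}(d). Part (c) follows from (a) and Lemma~\ref{l.torsors}(a),(b). \quad$\square$

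\end{document}
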